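\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mP}{\mathbb P}
\newcommand{\mL}{\mathbb L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
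\newcommand{\cZ}{\mathcal Z}
\newcommand{\dif}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of non-uniqueness in law for stochastic 3D NSE]
{A short proof of non-uniqueness in law for stochastic 3D Navier--Stokes
equations with general multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three dimensional Navier--Stokes equations with a Lipschitz
multiplicative It\^o noise. L\"u and Zhu showed that every divergence free and
mean free initial datum in $L^2$ gives rise to infinitely many global,
probabilistically strong and analytically weak solutions, and that uniqueness
in law fails. We give a short, self-contained proof of their theorem. The
stresses that can be cancelled by a small perturbation form a closed convex
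cone. It is therefore enough to cancel one elementary predictable stress of
rank one, and this is a deterministic computation with a single Mikado flow.
\end{abstract}

\subjclass[2020]{60H15; 35R60; 35Q30}
\keywords{stochastic Navier--Stokes equations, multiplicative noise,
probabilistically strong solutions, non-uniqueness in law, convex integration}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem on $\T^3$ for the system
\begin{equation}\label{eq:sns}
\begin{aligned}
\dif u+\Div(u\otimes u)\,\dif t+\nabla P\,\dif t&=\Delta u\,\dif t+G(u)\,\dif W,\\
\Div u&=0 .
\end{aligned}
\end{equation}
It describes an incompressible fluid with velocity $u$ and pressure $P$, driven
by an It\^o noise whose coefficient depends on the velocity.

Convex integration entered fluid dynamics with the work of De Lellis and
Sz\'ekelyhidi \cite{DS09}. Without noise, Buckmaster and Vicol \cite{BV19} used
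it to show that finite energy weak solutions of the Navier--Stokes equations are
not unique. Burczak, Modena and Sz\'ekelyhidi \cite{BMS21} treated arbitrary
data in $L^2$, and Cheskidov and Luo \cite{CL22} obtained sharp results by
concentrating the perturbations in time. Sattig and Sz\'ekelyhidi \cite{SS23}
observed that, once the perturbation step of \cite{BMS21} is available, a soft
Baire category argument completes the construction.

In the stochastic setting the method was first used by Breit, Feireisl and
Hofmanov\'a \cite{BFH20}. Hofmanov\'a, Zhu and Zhu proved non-uniqueness in law
for \eqref{eq:sns} with additive, linear multiplicative and certain very regular
nonlinear noises \cite{HZZ24}. For additive noise they also constructed global
probabilistically strong solutions from every datum in $L^2$ \cite{HZZ23}. Chen,
Dong and Zhu \cite{CDZ24} replaced the stopping times of these works by moment
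estimates and adapted \cite{CL22} to additive noise. General Lipschitz
coefficients were reached by L\"u and Zhu \cite{LZ25}. Their proof, the only one
known to us, uses intermittent jets, truncates and mollifies at every step, and
propagates moments of all orders along a hierarchy of parameters.

Our purpose is to prove the main theorem of \cite{LZ25} without these devices.

\subsection{Main results}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$,
defined on a probability space $(\Omega,\cF,\bP)$. Let $u_0$ be a random
variable independent of $W$, with values in the space $L^2_\sigma$ of divergence
free and mean free fields in $L^2$. No moments of $u_0$ are required. We write
$(\cF_t)_{t\ge0}$ for the augmented filtration generated by $u_0$ and $W$, and
$\cL_2$ for spaces of Hilbert--Schmidt operators.

\begin{assumption}\label{a:G}
For some $p_0\in[1,2)$, $\delta_0\in[0,1/2)$ and $L>0$, the map
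$G:L^{p_0}\to\cL_2(U;H^{-2\delta_0})$ satisfies
\[
\|G(u)-G(u')\|_{\cL_2(U;H^{-2\delta_0})}\le L\|u-u'\|_{L^{p_0}},
\qquad u,u'\in L^{p_0}.
\]
\end{assumption}

This contains the hypothesis of \cite{LZ25}. The linear growth bound listed
there is a consequence of it.

\begin{definition}\label{d:sol}
An $(\cF_t)$-adapted process $u$ is a probabilistically strong and analytically
weak solution of \eqref{eq:sns} with datum $u_0$ if
\begin{enumerate}
\item almost surely,
$u\in L^2_{\rm loc}([0,\infty);L^2_\sigma)\cap C([0,\infty);H^{-\delta})$ for
some $\delta>0$;
\item for every $t\ge0$ and every $\psi\in C^\infty\cap L^2_\sigma$, almost
surely,
\[
\langle u(t),\psi\rangle=\langle u_0,\psi\rangle
+\int_0^t\big(\langle u,\Delta\psi\rangle+\langle u\otimes u,\nabla\psi\rangle\big)\,\dif s
+\Big\langle\int_0^tG(u)\,\dif W,\psi\Big\rangle .
\]
\end{enumerate}
\end{definition}

Constant test fields are discussed in Remark~\ref{r:mean}. The next two
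statements are \cite[Theorem 1.2 and Corollary 1.3]{LZ25}, with an explicit
range for the exponent $\vartheta$.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:G} hold and let
$0<\vartheta<\min\{2/p_0-1,\,1-2\delta_0\}$. Then \eqref{eq:sns} has infinitely
many probabilistically strong and analytically weak solutions with datum $u_0$.
Their laws are pairwise distinct, and almost surely their paths lie in
\[
C([0,\infty);L^{p_0})\cap C((0,\infty);W^{\vartheta,p_0})
\cap L^2_{\rm loc}([0,\infty);L^2).
\]
\end{theorem}

\begin{corollary}\label{c:law}
Under Assumption~\ref{a:G}, uniqueness in law fails for \eqref{eq:sns}, whatever
the initial law on $L^2_\sigma$.
\end{corollary}

The paper \cite{LZ25} also contains results on prescribed energy and on
stationary solutions. These are not treated here.

Three observations make the proof short. First, the perturbations are small in
$L^{p_0}$ uniformly in time and in $\omega$, so the noise enters the iteration
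only through one Lipschitz estimate. Second, the stresses that such perturbations
can cancel form a closed convex cone in an $L^1$ space of predictable tensor
fields. Hence it suffices to cancel
\[
\one_A(\omega)\,\one_{(t_0,t_1]}(t)\,a(x)^2\,\xi\otimes\xi,
\qquad A\in\cF_{t_0},
\]
where $a$ is smooth and $\xi\in\Z^3$. This is a deterministic problem which does
not involve the current velocity. It needs no mollification, no geometric lemma
and no separation of supports. Third, in three dimensions the $L^1$ norm of the
gradient of an $L^2$-normalized Mikado flow does not depend on its spatial
concentration. That parameter can therefore be chosen last, and no exponents
have to be balanced.

Several ingredients come from earlier work. The splitting of the solution in
Section~\ref{s:noise}, and the use of smallness in $L^{p_0}$ to control the
noise, are from \cite{LZ25}. Separating a linear conservation law from a
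pointwise constraint follows \cite{DS09}, and adding one rank one tensor at a
time goes back to Nash \cite{Nas54}. Piecewise constant adapted approximations
are used in \cite{BFH20}. Mikado flows are due to Daneri and Sz\'ekelyhidi
\cite{DS17}, and were concentrated in \cite{MS18,Luo19}. The concentration in
time and its corrector are those of \cite{CL22}. Iteration steps with an
arbitrarily small new error appear in \cite{BMS21,CL22,CDZ24,SS23}, and
\cite{CL22,CDZ24} also derive non-uniqueness by starting from different smooth
fields. No result of these papers is used in the proof.

Section~\ref{s:pre} fixes the notation, and Section~\ref{s:noise} contains the
stochastic analysis. In Section~\ref{s:con} we state the iteration step and
deduce Theorem~\ref{t:main} from it. The step itself is proved in
Section~\ref{s:proof}, with the Mikado flow constructed in
Appendix~\ref{s:mikado}.

\subsection{Examples}

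Let $B_k$ be independent Brownian motions, let $G_k:\R^3\to\R^3$ be Lipschitz
and let $\sigma_k\in L^\infty(\T^3;\R)$. Consider
\[
G(u)\,\dif W=\sum_k\sigma_k(x)\,G_k(u(x))\,\dif B_k,\qquad
\sum_k\|\sigma_k\|_{L^\infty}^2\big(|G_k(0)|+\mathrm{Lip}(G_k)\big)^2<\infty .
\]
Since $L^{3/2}\subset H^{-1/2}$, Assumption~\ref{a:G} holds with $p_0=3/2$ and
$\delta_0=1/4$, and Theorem~\ref{t:main} applies with any $\vartheta<1/3$. This
class includes the linear noise $u\,\dif B$ and its matrix valued version.

\section{Preliminaries}\label{s:pre}

\subsection{Notations and a change of measure}\label{s:not}

The torus $\T^3=(\R/2\pi\Z)^3$ carries the normalized Lebesgue measure. We set
$\|f\|_{W^{\beta,p}}=\|(1-\Delta)^{\beta/2}f\|_{L^p}$ and
$H^\beta=W^{\beta,2}$, and $\mP$ is the orthogonal projection onto $L^2_\sigma$.
Matrices carry the Frobenius norm. For $\beta\le\beta'$, $0\le\gamma\le1$ and
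$t>0$, Plancherel's theorem gives
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\|_{H^\beta\to H^{\beta'}}\le C(t\wedge1)^{-(\beta'-\beta)/2},
\qquad
\|e^{t\Delta}-1\|_{H^{\beta+2\gamma}\to H^\beta}\le t^\gamma .
\end{equation}

Given $\vartheta$ as in Theorem~\ref{t:main}, we fix $p,\gamma,r$ with
\begin{equation}\label{eq:exp}
p_0<p<2,\qquad \vartheta<2/p-1,\qquad \gamma>0,\qquad
\vartheta+2\gamma+2\delta_0<1,\qquad r>1/\gamma .
\end{equation}
In particular $p>1$ and $r>2$. We have
$\|f\|_{L^{p_0}}\le\|f\|_{L^p}\le\|f\|_{W^{\vartheta,p}}\le\|f\|_{H^\vartheta}$.

Define the probability measure $\dif\bQ=c\,e^{-\|u_0\|_{L^2}}\,\dif\bP$, where
$c$ is a normalizing constant. Its density is positive and $\cF_0$-measurable.
So $\bQ$ has the same null sets as $\bP$, the process $W$ is a cylindrical
$(\cF_t)$-Wiener process under $\bQ$, and stochastic integrals are the same for
both measures. Thus $\bP$ and $\bQ$ have the same solutions, while under $\bQ$
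all moments of $\|u_0\|_{L^2}$ are finite. From now on $\E$ and $L^r(\Omega)$
refer to $\bQ$.

Let $\cV$ be the Banach space of adapted, divergence free and mean free
processes $v$ with paths in $C([0,\infty);W^{\vartheta,p})$ such that $v(0)=0$
and
\[
\|v\|_\cV:=\esssup_{\omega}\,\sup_{t\ge0}\|v(\omega,t)\|_{W^{\vartheta,p}}<\infty .
\]
We write $\|v\|_{L^\infty L^p}$ for the same expression with $L^p$ in place of
$W^{\vartheta,p}$. Thus $\|v\|_{L^\infty L^p}\le\|v\|_\cV$.

\subsection{The inverse divergence operator $\cR$}

For a smooth vector field $f$ put
\[
\cR f=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^{T},
\]
where $\Delta^{-1}$ annihilates constants.

\begin{lemma}\label{l:R}
The tensor $\cR f$ is symmetric, $\mP\Div\cR f=\mP f$, and
$\|\cR f\|_{L^1}\le C\|f\|_{L^1}$. If $(f_n)$ is bounded in $L^1$ and each
Fourier coefficient of $f_n$ tends to zero, then $\|\cR f_n\|_{L^1}\to0$.
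\end{lemma}

\begin{proof}
We have $\Div\cR f=f-\int f+\nabla\Div\Delta^{-1}f$, which gives the identity.
Next, $\cR f=K*f$, where the entries of $K$ are linear combinations of first
derivatives of the Green function of $\T^3$. These are $O(|x|^{-2})$, so
$K\in L^1$ and the bound follows. Finally, for any trigonometric polynomial
$K'$,
\[
\|\cR f_n\|_{L^1}\le\|K-K'\|_{L^1}\|f_n\|_{L^1}+\|K'*f_n\|_{L^1}.
\]
The last term tends to zero, and $\|K-K'\|_{L^1}$ can be made arbitrarily small.
\end{proof}

\section{Stochastic convolution}\label{s:noise}

We look for a solution in the form
\begin{equation}\label{eq:split}
u_v:=e^{t\Delta}u_0+v+z_v,\qquad
z_v(t)=\int_0^te^{(t-s)\Delta}\mP G(u_v(s))\,\dif W_s ,
\end{equation}
with $v\in\cV$. For $\lambda\ge1$, let $\cZ$ be the Banach space of predictable
$H^\vartheta$-valued processes, identified up to modification, with
\[
\|z\|_\cZ:=\sup_{t\ge0}e^{-\lambda t}\|z(t)\|_{L^r(\Omega;H^\vartheta)}<\infty .
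\]

\begin{lemma}\label{l:z}
There is $\lambda\ge1$ such that, for every $v\in\cV$, \eqref{eq:split} has a
unique solution $z_v\in\cZ$. It has a version with paths in
$C([0,\infty);H^\vartheta)$, and
\begin{equation}\label{eq:lip}
\|z_v-z_{v'}\|_\cZ\le\|v-v'\|_{L^\infty L^p},\qquad v,v'\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a predictable process for which
$M(s):=\|\Gamma(s)\|_{L^r(\Omega;\cL_2(U;H^{-2\delta_0}))}$ is locally bounded.
Put $J\Gamma(t)=\int_0^te^{(t-s)\Delta}\mP\Gamma\,\dif W$. The
Burkholder--Davis--Gundy inequality \cite[Chapter 4]{DZ14}, Minkowski's
inequality and \eqref{eq:heat} give, for $0\le\beta<1-2\delta_0$ and
$0\le t'\le t$,
\begin{equation}\label{eq:bdg}
\Big\|\int_{t'}^te^{(t-s)\Delta}\mP\Gamma\,\dif W\Big\|_{L^r(\Omega;H^\beta)}^2
\le C\int_{t'}^t\big((t-s)\wedge1\big)^{-\beta-2\delta_0}M(s)^2\,\dif s .
\end{equation}
Write
\[
J\Gamma(t)-J\Gamma(t')=(e^{(t-t')\Delta}-1)J\Gamma(t')
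+\int_{t'}^te^{(t-s)\Delta}\mP\Gamma\,\dif W .
\]
Apply \eqref{eq:heat} and \eqref{eq:bdg} with $\beta=\vartheta+2\gamma$ to the
first term, and \eqref{eq:bdg} with $\beta=\vartheta$ to the second. This bounds
the increment in $L^r(\Omega;H^\vartheta)$ by $C_T|t-t'|^\gamma$ for
$t,t'\le T$. Since $r\gamma>1$, Kolmogorov's criterion provides a version of
$J\Gamma$ that is continuous in $H^\vartheta$, hence predictable.

By \eqref{eq:bdg} with $\beta=\vartheta$ and $t'=0$,
\[
\|J\Gamma\|_\cZ\le\kappa_\lambda\sup_{s\ge0}e^{-\lambda s}M(s),\qquad
\kappa_\lambda^2:=C\int_0^\infty e^{-2\lambda s}(s\wedge1)^{-\vartheta-2\delta_0}\,\dif s .
\]
As $\kappa_\lambda\to0$ for $\lambda\to\infty$, we can fix $\lambda\ge1$ with
$L\kappa_\lambda\le1/2$. Since $u_0\in L^r(\Omega;L^2)$, the map
$T_vz:=JG(e^{t\Delta}u_0+v+z)$ sends $\cZ$ to itself, and
\[
\|T_vz-T_{v'}z'\|_\cZ\le\tfrac12\|z-z'\|_\cZ+\tfrac12\|v-v'\|_{L^\infty L^p}.
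\]
So $T_v$ has a unique fixed point $z_v$, and \eqref{eq:lip} follows.
\end{proof}

We keep this $\lambda$ fixed. For $\psi\in C^\infty\cap L^2_\sigma$ we have the
usual weak form
\begin{equation}\label{eq:zweak}
\langle z_v(t),\psi\rangle=\int_0^t\langle z_v,\Delta\psi\rangle\,\dif s
+\Big\langle\int_0^tG(u_v)\,\dif W,\psi\Big\rangle .
\end{equation}
Indeed, for an eigenfunction $\psi$ of $\Delta$ this is It\^o's product rule,
and the general case follows by linearity and density.

\section{Construction of non-unique solutions}\label{s:con}

\subsection{Iteration set up}

Equip $\Omega\times(0,\infty)\times\T^3$ with the product of the predictable
$\sigma$-algebra and the Borel $\sigma$-algebra of $\T^3$, and with the finite
measure
\[
\dif m=e^{-3\lambda t}\,\dif\bQ\,\dif t\,\dif x .
\]
We denote the spaces $L^1(m)$ and $L^2(m)$ by $\mL^1$ and $\mL^2$, and their
norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. Since $\lambda\ge1$, we have
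$\|v\|_1\le\|v\|_\cV$ and $\|z\|_2\le\|z\|_\cZ$. In particular $u_v\in\mL^2$ for
$v\in\cV\cap\mL^2$, and by \eqref{eq:lip},
\begin{equation}\label{eq:lip2}
\|z_v-z_{v'}\|_2\le\|v-v'\|_\cV .
\end{equation}

\begin{definition}\label{d:pair}
A pair $(v,F)$, where $v\in\cV\cap\mL^2$ and $F\in\mL^1$ is a symmetric tensor
field, is \emph{admissible} if $\partial_tv-\Delta v+\mP\Div F=0$. This means
that for all $t\ge0$ and $\psi\in C^\infty\cap L^2_\sigma$, almost surely,
\begin{equation}\label{eq:lin}
\langle v(t),\psi\rangle
=\int_0^t\big(\langle v,\Delta\psi\rangle+\langle F,\nabla\psi\rangle\big)\,\dif s .
\end{equation}
Its \emph{Reynolds stress} is $R(v,F):=F-u_v\otimes u_v\in\mL^1$.
\end{definition}

The admissible pairs form a closed linear subspace of
$(\cV\cap\mL^2)\times\mL^1$. It contains $(0,\pi\,\Id)$ for every scalar
$\pi\in\mL^1$, which accounts for the pressure. If $(v,F)$ is admissible and
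$R(v,F)=0$, then the sum of \eqref{eq:lin}, \eqref{eq:zweak} and the heat
equation for $e^{t\Delta}u_0$ is the identity in Definition~\ref{d:sol} for
$u_v$.

The main iteration reads as follows.

\begin{proposition}\label{p:it}
For every admissible pair $(v,F)$ and every $\eps>0$ there is an admissible pair
$(v',F')$ with
\[
\|v'-v\|_\cV\le\eps,\qquad \|R(v',F')\|_1\le\eps,\qquad
\|v'-v\|_2^2\le5\|R(v,F)\|_1+\eps .
\]
\end{proposition}

We prove it in Section~\ref{s:proof}, after showing how it implies the main
results.

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:law}}

\emph{Existence.} Fix $\chi\in C_c^\infty((0,\infty);[0,1])$ with $\chi(1)=1$.
For $N\in\N$ put
\[
v_0=\bar v^N:=\chi(t)\sin(Nx_2)\,e_1,\qquad
F_0:=-\cR(\partial_tv_0-\Delta v_0).
\]
This pair is admissible by Lemma~\ref{l:R}. For $q\ge1$, apply
Proposition~\ref{p:it} to $(v_{q-1},F_{q-1})$ with $\eps=4^{-q}$ to obtain
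$(v_q,F_q)$. Then for $q\ge1$,
\[
\|v_q-v_{q-1}\|_\cV\le4^{-q},\qquad\|R(v_q,F_q)\|_1\le4^{-q},\qquad
\|v_{q+1}-v_q\|_2^2\le6\cdot4^{-q}.
\]
Hence $v_q$ converges in $\cV\cap\mL^2$ to some $v^N$ with
$\|v^N-\bar v^N\|_\cV\le1$. By \eqref{eq:lip2}, $u_{v_q}\to u^N:=u_{v^N}$ in
$\mL^2$, and therefore
\[
F_q=R(v_q,F_q)+u_{v_q}\otimes u_{v_q}\longrightarrow u^N\otimes u^N
\quad\text{in }\mL^1 .
\]
So $(v^N,u^N\otimes u^N)$ is admissible with zero Reynolds stress, and $u^N$
satisfies the identity in Definition~\ref{d:sol}.

The process $u^N$ is adapted, divergence free and mean free. As $u^N\in\mL^2$,
its paths lie in $L^2_{\rm loc}([0,\infty);L^2_\sigma)$. The paths of
$v^N+z_{v^N}$ lie in $C([0,\infty);W^{\vartheta,p})$, and those of
$e^{t\Delta}u_0$ lie in $C([0,\infty);L^2)\cap C((0,\infty);H^\vartheta)$.
Since $p>p_0$ and $L^1\subset H^{-2}$, we conclude that $u^N$ is a solution with
the stated regularity.

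\emph{Non-uniqueness in law.} We have $\|v^N\|_{L^\infty L^p}\le2$, so
\eqref{eq:lip} gives $\|z_{v^N}\|_\cZ\le\|z_0\|_\cZ+2$, where $z_0$ corresponds
to $v=0$. Thus
\[
\E\|u^N(1)-\bar v^N(1)\|_{W^{\vartheta,p}}
\le\E\|e^{\Delta}u_0\|_{H^\vartheta}+1+e^\lambda(\|z_0\|_\cZ+2),
\]
and the right hand side is finite and independent of $N$. On the other hand,
$\|\bar v^N(1)\|_{W^{\vartheta,p}}=(1+N^2)^{\vartheta/2}\|\sin\|_{L^p}\to\infty$.
Hence the numbers
\[
\E\|u^N(1)\|_{W^{\vartheta,p}}
=c\int_\Omega e^{-\|u^N(0)\|_{L^2}}\,\|u^N(1)\|_{W^{\vartheta,p}}\,\dif\bP
\]
are finite and tend to infinity. Each of them is determined by the law of $u^N$
under $\bP$. So infinitely many of these laws are distinct, which proves
Theorem~\ref{t:main}.

For Corollary~\ref{c:law}, apply the theorem on a product space carrying $W$ and
an independent $u_0$ with the given law. \qed

\begin{remark}\label{r:mean}
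In \cite{LZ25} the solution is mean free and constant test fields are allowed,
which presupposes that the noise does not force the mean. If $G(u)h$ is mean
free for all mean free $u$ and all $h\in U$, our solutions satisfy the identity
for constant $\psi$ as well, since every term vanishes. For a general $G$,
Definition~\ref{d:sol} projects out the mean of the noise. One may instead let
the mean of $u$ evolve. To do so, replace $\mP$ in Section~\ref{s:noise} by the
projection onto all divergence free fields. The proof is unchanged, and the
identity then holds for every smooth divergence free $\psi$.
\end{remark}

\section{Proof of the main iteration: Proposition~\ref{p:it}}\label{s:proof}

\subsection{Realizable stresses}

Call a symmetric tensor field $S\in\mL^1$ \emph{realizable} if there are
admissible pairs $(w_n,\Sigma_n)$ such that
\begin{equation}\label{eq:real}
\|w_n\|_\cV\to0,\qquad
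\|w_n\otimes w_n-\Sigma_n-S\|_1\to0,\qquad
\|w_n\|_2^2-\int\tr S\,\dif m\to0 .
\end{equation}
Such perturbations have a vanishing interaction with any fixed field:
\begin{equation}\label{eq:cross}
\big\||u|\,|w_n|\big\|_1\to0\qquad\text{for every }u\in\mL^2 .
\end{equation}
Indeed, for every $k>0$ the left hand side is at most
$k\|w_n\|_\cV+\|u\one_{\{|u|>k\}}\|_2\|w_n\|_2$, and $\|w_n\|_2$ is bounded. Let
first $n\to\infty$ and then $k\to\infty$.

\begin{proposition}\label{p:real}
Every positive semidefinite symmetric $S\in\mL^1$ is realizable.
\end{proposition}

This is proved in Sections~\ref{s:red}--\ref{s:est}. We first use it to finish
the iteration.

\subsection{The new Reynolds stress}

\begin{proof}[Proof of Proposition~\ref{p:it}]
Write $u=u_v$ and $R=R(v,F)$. The tensor $S:=R+|R|\,\Id$ is positive
semidefinite, and $\tr S\le(\sqrt3+3)|R|\le5|R|$. Take $(w_n,\Sigma_n)$ as in
\eqref{eq:real} and consider the admissible pair
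\[
v'_n:=v+w_n,\qquad F'_n:=F+|R|\,\Id+\Sigma_n=u\otimes u+S+\Sigma_n .
\]
Then $u_{v'_n}=u+w_n+y_n$, where $y_n:=z_{v+w_n}-z_v$ tends to zero in $\mL^2$
by \eqref{eq:lip2}. Expanding the square, we find
\[
|R(v'_n,F'_n)|\le|w_n\otimes w_n-\Sigma_n-S|+2|u||w_n|+2|u+w_n||y_n|+|y_n|^2 .
\]
The right hand side tends to zero in $\mL^1$, by \eqref{eq:real},
\eqref{eq:cross} and the Cauchy--Schwarz inequality. Also $\|w_n\|_\cV\to0$ and
$\lim\|w_n\|_2^2\le5\|R\|_1$. So $(v'_n,F'_n)$ has the required properties for
large $n$.
\end{proof}

\subsection{Reduction to elementary stresses}\label{s:red}

A tensor field is realizable exactly when, for each $\eps>0$, some admissible
pair makes the three quantities in \eqref{eq:real} at most $\eps$ in absolute
value. Hence the set of realizable tensors is closed in $\mL^1$.

It is also closed under addition. Let $(w,\Sigma)$ serve for $S$ with tolerance
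$\eps$, and let $(w_n,\Sigma_n)$ satisfy \eqref{eq:real} for $S'$. By
\eqref{eq:cross}, the mixed terms in $(w+w_n)\otimes(w+w_n)$ and in $|w+w_n|^2$
tend to zero in $\mL^1$. So for large $n$, the pair $(w+w_n,\Sigma+\Sigma_n)$
serves for $S+S'$ with tolerance $2\eps$.

Call a tensor field \emph{elementary} if it has the form
\begin{equation}\label{eq:elem}
S=\one_A(\omega)\,\one_I(t)\,a(x)^2\,\xi\otimes\xi,
\end{equation}
with $I=(t_0,t_1]$, $0\le t_0<t_1<\infty$, $A\in\cF_{t_0}$,
$a\in C^\infty(\T^3;\R)$ and $\xi\in\Z^3\setminus\{0\}$. Every positive
semidefinite element of $\mL^1$ is a limit of finite sums of elementary tensors.
To see this, approximate it first by simple functions with positive semidefinite
values. By the spectral theorem and the density of rational vectors, each value
is a limit of sums of matrices $\alpha^2\xi\otimes\xi$ with $\alpha\in\R$ and
$\xi\in\Z^3\setminus\{0\}$. The sets $A\times I\times D$, with $A,I$ as above
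and $D\subset\T^3$ Borel, form a semiring generating our $\sigma$-algebra. So
the indicator of any measurable set is an $\mL^1$ limit of finite sums of their
indicators. Finally, $\one_D$ is an $L^1$ limit of squares of smooth functions.

It remains to realize \eqref{eq:elem}, and it is enough to do this for
$A=\Omega$ by deterministic pairs that vanish for $t\notin I$. Multiplying such
pairs by $\one_A$ preserves adaptedness and the equation \eqref{eq:lin}, and
gives \eqref{eq:real} for general $A$.

\subsection{The perturbation}

Let $S=\one_I\,a^2\xi\otimes\xi$. Below, $C$ may depend on $I$, $a$ and $\xi$,
but not on $n$. Set
\[
f:=\Div(a^2\xi\otimes\xi)=\xi\,(\xi\cdot\nabla)a^2 .
\]

We first choose the time profile. Divide $I$ into $n$ equal intervals. Let $g_n$
be a smooth function, compactly supported in the union of their interiors, such
that $g_n^2$ has average $1$ on each of them. Since
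$\|g_n\|_{L^1}\le|\mathrm{supp}\,g_n|^{1/2}|I|^{1/2}$, we can take the support so
small that $\|g_n\|_{L^1}\le n^{-2}$. The Lipschitz function
\[
h_n(t):=\int_0^t(\one_I-g_n^2)\,\dif s
\]
vanishes at the division points and outside $I$, and $|h_n|\le|I|/n$.

With $g_n$ fixed, we apply Lemma~\ref{l:mikado} with a sufficiently large $\mu$.
Since $1+\vartheta-2/p<0$, this gives a smooth function $\phi_n$ and a smooth
field $V_n\in L^2_\sigma$ with
\begin{equation}\label{eq:V}
\|V_n-a\phi_n\xi\|_{L^2}\le\frac Cn,\qquad
\|\nabla V_n\|_{L^1}\le Cn,\qquad
\|g_n\|_{C^1}\|V_n\|_{W^{\vartheta,p}}\le\frac1n .
\end{equation}
Moreover $\xi\cdot\nabla\phi_n=0$, and $\phi_n^2$ has average $1$ on every cube
of side $2\pi/n$ parallel to the axes. Define
\begin{align*}
w_n&:=g_nV_n+h_n\,\mP f,\qquad\qquad b_n:=g_n\,a\,\phi_n\,\xi,\\
\Sigma_n&:=b_n\otimes b_n-S+\nabla w_n+(\nabla w_n)^T
-g_n'\,\cR V_n-g_n^2\,\cR\big((\phi_n^2-1)f\big).
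\end{align*}
Both $w_n$ and $\Sigma_n$ are bounded and vanish for $t\notin I$. The tensor
$\Sigma_n$ is symmetric, and $w_n$ is Lipschitz in time, divergence free and
mean free. Since $\xi\cdot\nabla\phi_n=0$, we have
$\Div(b_n\otimes b_n)=g_n^2\phi_n^2f$. Lemma~\ref{l:R} then gives, for almost
every $t$,
\begin{align*}
\mP\Div\Sigma_n
&=g_n^2\,\mP(\phi_n^2f)-\one_I\,\mP f+\Delta w_n-g_n'V_n
-g_n^2\,\mP\big((\phi_n^2-1)f\big)\\
&=\Delta w_n-g_n'V_n-(\one_I-g_n^2)\,\mP f
=\Delta w_n-\partial_tw_n .
\end{align*}
Thus $(w_n,\Sigma_n)$ is admissible.

\subsection{Estimates of the perturbation and the error}\label{s:est}

By \eqref{eq:V}, the bound on $h_n$ and $\int g_n^2=|I|$,
\begin{equation}\label{eq:w}
\|w_n\|_\cV\le C/n,\qquad\|w_n-b_n\|_2\le C/n .
\end{equation}
The functions $g_n^2$ and $\phi_n^2$ are non-negative and have average $1$ on
the cells of partitions whose mesh tends to zero. By uniform continuity,
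\begin{equation}\label{eq:weak}
\int_Ig_n^2\,\rho\,\dif t\to\int_I\rho\,\dif t,\qquad
\int_{\T^3}\phi_n^2\,\varphi\,\dif x\to\int_{\T^3}\varphi\,\dif x
\end{equation}
for all $\rho\in C(\bar I)$ and $\varphi\in C(\T^3)$. Taking
$\rho=e^{-3\lambda t}$ and $\varphi=a^2|\xi|^2$, we get
$\|b_n\|_2^2\to\int\tr S\,\dif m$. Together with \eqref{eq:w}, this proves the
first and the third limit in \eqref{eq:real}.

For the second limit we write
\[
w_n\otimes w_n-\Sigma_n-S
=(w_n\otimes w_n-b_n\otimes b_n)-\big(\nabla w_n+(\nabla w_n)^T\big)
+g_n'\,\cR V_n+g_n^2\,\cR\big((\phi_n^2-1)f\big).
\]
By \eqref{eq:V}, \eqref{eq:w} and Lemma~\ref{l:R}, the four terms satisfy
\begin{align*}
\|w_n\otimes w_n-b_n\otimes b_n\|_1
&\le\|w_n-b_n\|_2\,(\|w_n\|_2+\|b_n\|_2)\le C/n,\\
\|\nabla w_n\|_1
&\le\|g_n\|_{L^1}\|\nabla V_n\|_{L^1}+C\sup|h_n|\le C/n,\\
\|g_n'\,\cR V_n\|_1&\le C\|g_n\|_{C^1}\|V_n\|_{L^1}\le C/n,\\
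\big\|g_n^2\,\cR\big((\phi_n^2-1)f\big)\big\|_1
&\le|I|\,\big\|\cR\big((\phi_n^2-1)f\big)\big\|_{L^1}\to0 .
\end{align*}
In the last line we used that $(\phi_n^2-1)f$ is bounded in $L^1$ and that its
Fourier coefficients tend to zero by \eqref{eq:weak}. Hence $S$ is realizable,
and Proposition~\ref{p:real} is proved. \qed

\appendix

\section{Concentrated Mikado flows}\label{s:mikado}

The following is a version of the construction in \cite{DS17,MS18,Luo19} with a
single direction.

\begin{lemma}\label{l:mikado}
Let $a\in C^\infty(\T^3;\R)$ and $\xi\in\Z^3\setminus\{0\}$. For all $n\in\N$
and $\mu\ge1$ there are a smooth function $\phi$ and a smooth field
$V\in L^2_\sigma$ with the following properties. The function $\phi$ is
$2\pi/n$-periodic in each variable, $\xi\cdot\nabla\phi=0$, $\int\phi^2=1$, and
\[
\|V-a\phi\xi\|_{L^2}\le\frac Cn,\qquad\|\nabla V\|_{L^1}\le Cn,\qquad
\|V\|_{W^{\vartheta,p}}\le Cn^\vartheta\mu^{1+\vartheta-2/p},
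\]
where $C$ is independent of $n$ and $\mu$.
\end{lemma}

\begin{proof}
Choose $\zeta\in\Z^3\setminus\{0\}$ orthogonal to $\xi$ and put
$\eta=\xi\times\zeta$. Write $\partial_\xi=\xi\cdot\nabla$ and
$\partial_\zeta=\zeta\cdot\nabla$. Fix $\Psi\in C_c^\infty((0,2\pi)^2)$ such
that $(\partial_1\Psi)^2$ has average $1$ on $(0,2\pi)^2$. Let $\Psi_\mu$ be the
function on $\T^2$ which equals $\Psi(\mu y)$ for $y\in[0,2\pi)^2$. Set
\[
\Phi(x):=\frac{\Psi_\mu(n\zeta\cdot x,\,n\eta\cdot x)}{n|\zeta|^2},\qquad
\phi(x):=\partial_\zeta\Phi(x)=(\partial_1\Psi_\mu)(n\zeta\cdot x,\,n\eta\cdot x).
\]
Both functions are $2\pi/n$-periodic and are annihilated by $\partial_\xi$. The
map $x\mapsto(n\zeta\cdot x,n\eta\cdot x)$ is a continuous surjective
homomorphism from $\T^3$ to $\T^2$, so it preserves the normalized measures. By
scaling, $\int\phi^2=1$ and
\begin{equation}\label{eq:Phi}
\|\nabla^j\Phi\|_{L^\alpha}\le Cn^{j-1}\mu^{j-2/\alpha},
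\qquad j=0,1,2,\quad 1\le\alpha\le2 .
\end{equation}
Define
\[
V:=\xi\,\partial_\zeta(a\Phi)-\zeta\,\partial_\xi(a\Phi)
=a\phi\,\xi+\Phi\,(\xi\,\partial_\zeta a-\zeta\,\partial_\xi a).
\]
The first expression shows that $V$ is divergence free and mean free. The second
gives $\|V-a\phi\xi\|_{L^2}\le C\|\Phi\|_{L^2}\le C/n$. By \eqref{eq:Phi},
\[
\|V\|_{L^\alpha}\le C\mu^{1-2/\alpha},\qquad
\|\nabla V\|_{L^\alpha}\le Cn\mu^{2-2/\alpha}.
\]
The case $\alpha=1$ yields $\|\nabla V\|_{L^1}\le Cn$. The last bound follows
from the case $\alpha=p$ and the interpolation inequality
$\|V\|_{W^{\vartheta,p}}\le
C\|V\|_{L^p}^{1-\vartheta}(\|V\|_{L^p}+\|\nabla V\|_{L^p})^\vartheta$, which
holds for $1<p<\infty$ and $0<\vartheta<1$.
\end{proof}

\end{document}
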